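\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{ntheorem}{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Kneser's Theorem and Ehrhart $\delta$-Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, elementary proof of Stapledon's decomposition theorem for the $\delta$-polynomial of a lattice polytope and of his inequalities for its coefficients. Earlier proofs rest on the Hard Lefschetz Theorem or on Barnette's Lower Bound Theorem, and quote a theorem of Hibi when the polytope has an interior lattice point. We replace these inputs by one dimension count in the algebra of functions on the simplices of a triangulation. The count uses a linear version of Kneser's addition theorem, whose brief proof is included.
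\end{abstract}

\maketitle

\section{Introduction}

Let $P \subseteq \R^{d}$ be a polytope of dimension $d \geq 1$ with vertices in $\Z^{d}$. By a theorem of Ehrhart \cite{Ehr}, there is a polynomial $\delta_{P}(t) = \delta_{0} + \delta_{1}t + \cdots + \delta_{d}t^{d}$ with integer coefficients such that
\[
\sum_{m \geq 0} |mP \cap \Z^{d}| \, t^{m} = \frac{\delta_{P}(t)}{(1 - t)^{d + 1}}.
\]
Its list of coefficients is the \emph{$\delta$-vector} of $P$, and we put $\delta_{i} = 0$ for all other indices $i$. We write $s$ for the degree of $\delta_{P}(t)$ and $l = d + 1 - s$ for the \emph{codegree}. Ehrhart Reciprocity (see \cite{BS}) states that the interior $P^{\circ}$ of $P$ satisfies
\begin{equation}\label{recip}
\sum_{m \geq 1} |mP^{\circ} \cap \Z^{d}| \, t^{m} = \frac{t^{d + 1}\delta_{P}(t^{-1})}{(1 - t)^{d + 1}}.
\end{equation}
In particular, $lP$ is the first dilate of $P$ with an interior lattice point.

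Linear inequalities among the $\delta_{i}$ were found by Hibi \cite{HibSome, HibLower} and Stanley \cite{Sta}. Stapledon collected and strengthened them in the following result (Theorem 2.19 in \cite{Stap}), which we prove as Theorem \ref{inequalities}.

\begin{ntheorem}
The $\delta$-vector of $P$ satisfies
\begin{gather}
\delta_{1} \geq \delta_{d}, \label{I1} \\
\delta_{2} + \cdots + \delta_{i + 1} \geq \delta_{d - 1} + \cdots + \delta_{d - i} \qquad (0 \leq i \leq \lfloor d/2 \rfloor - 1), \label{I2} \\
\delta_{0} + \cdots + \delta_{i} \leq \delta_{s} + \cdots + \delta_{s - i} \qquad (0 \leq i \leq d), \label{I3} \\
\delta_{2 - l} + \cdots + \delta_{1} \leq \delta_{i - l + 1} + \cdots + \delta_{i} \qquad (2 \leq i \leq d - 1). \label{I4}
\end{gather}
\end{ntheorem}

\begin{rem}
Inequality (\ref{I3}) is Stanley's. For $l = 1$, inequality (\ref{I4}) is Hibi's lower bound $\delta_{1} \leq \delta_{i}$, which is quoted in \cite{Stap} and will be proved here.
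\end{rem}

Behind these inequalities lies a statement about the polynomial
\[
\bar{\delta}_{P}(t) = (1 + t + \cdots + t^{l - 1})\delta_{P}(t).
\]
It is Theorem 2.14 in \cite{Stap}, where it extends work of Betke and McMullen \cite{BM}, and it is Theorem \ref{decomposition} below.

\begin{ntheorem}
There is exactly one pair of polynomials $a(t) = \sum a_{i}t^{i}$ and $b(t) = \sum b_{i}t^{i}$ with integer coefficients such that
\begin{equation}\label{dec}
\bar{\delta}_{P}(t) = a(t) + t^{l}b(t), \qquad a(t) = t^{d}a(t^{-1}), \qquad b(t) = t^{d - l}b(t^{-1}).
\end{equation}
It satisfies $b_{i} \geq 0$ for all $i$, and $1 = a_{0} \leq a_{1} \leq a_{i}$ for $2 \leq i \leq d - 1$.
\end{ntheorem}

Stapledon's proof expands $\bar{\delta}_{P}(t)$ in terms of the $h$-vectors of the links in a triangulation of $\partial P$, and applies Poincar\'e Duality and the Hard Lefschetz Theorem to the associated toric varieties. The simplest proof we know of is due to Bajo and Beck \cite{BB}. They obtain $b_{i} \geq 0$ from a half-open decomposition, and we keep that argument. For $a_{1} \leq a_{i}$ they follow Hibi and reduce to the inequality $h_{1} \leq h_{i}$ for triangulated spheres, for which they cite Barnette's Lower Bound Theorem \cite{Bar}. Either way, the case $l = 1$ of (\ref{I4}) needs Hibi's theorem as a further input. Another proof of that theorem, by Hofscheier, Katth\"an and Nill \cite{HKN}, goes through Bertini's theorem and the Uniform Position Principle.

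Our contribution is a direct proof of these lower bounds (Lemma \ref{key}). Triangulate the cone over $P$ and fix a generic vector $q$ inside it. Writing $q$ in the basis given by each maximal cone attaches to every vertex a function on the set of maximal cones. If $L$ is the span of these functions, then the $h$-vector of the triangulation satisfies
\[
h_{i} \geq \dim L^{i} - \dim L^{i - 1} \geq \dim L - 1 = h_{1} \qquad (1 \leq i \leq d - 1).
\]
The first inequality is division of polynomials, and the second is a linear form of Kneser's theorem. One choice of vertices then gives $a_{1} \leq a_{i}$, and another gives Hibi's bound. Apart from the theorems of Ehrhart stated above, we assume only the standard properties of pulling triangulations. We do not treat the separate result of \cite{Stap} on unimodular triangulations of $\partial P$.

The individual tools are not new. Lemma \ref{kneser} is a case of a theorem of Mirandola and Z\'emor (Theorem 3.3 in \cite{MZ}), modelled on work of Hou, Leung and Xiang \cite{HLX}, and our proof condenses theirs. Lemma \ref{span} is the shelling argument of Kind and Kleinschmidt \cite{KK}, run along a line shelling \cite{BrM} and phrased in terms of piecewise polynomials \cite{Bil, Bri}. Bounding an $h$-vector by multiplying functions on a finite set of points is the strategy of \cite{Sta} and \cite{HKN}, where uniform position plays the role of Kneser's theorem. The recent preprint \cite{Tow} applies Kneser's theorem itself to Hilbert functions of finite subsets of projective space, including those with the Cayley--Bacharach property, and is the closest work to that step of our argument. Additive number theory is applied to $\delta$-vectors in a different way in \cite{StapAdd}. We have not found the present application to triangulations in the literature.

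\section{Kneser's Theorem and Ehrhart $\delta$-Vectors}

We keep the notation of the introduction. Let $C \subseteq \R^{d + 1}$ be the cone over $P \times \{ 1 \}$ and let $u$ denote the last coordinate. For $X \subseteq C$, put
\[
E_{X}(t) = \sum_{z \in X \cap \Z^{d + 1}} t^{u(z)},
\]
so that $E_{C}(t) = \delta_{P}(t)/(1 - t)^{d + 1}$. We will often use that the sum of a point of $C$ and a point of its interior $C^{\circ}$ lies in $C^{\circ}$. We begin with the formal part of the decomposition theorem.

\begin{lemma}\label{formal}
The unique solution of (\ref{dec}) is
\[
a(t) = \frac{\delta_{P}(t) - t^{d + 1}\delta_{P}(t^{-1})}{1 - t}, \qquad
b(t) = \frac{t^{s}\delta_{P}(t^{-1}) - \delta_{P}(t)}{1 - t}.
\]
Moreover, $a(t) = (1 - t)^{d}E_{\partial C}(t)$.
\end{lemma}
\begin{proof}
Both numerators vanish at $t = 1$, so these are polynomials with integer coefficients, and (\ref{dec}) follows by substitution. Conversely, (\ref{dec}) gives $t^{d}\bar{\delta}_{P}(t^{-1}) = a(t) + b(t)$. Thus $\bar{\delta}_{P}(t)$ determines $(1 - t^{l})b(t)$, and hence $b(t)$ and $a(t)$. The last assertion follows from (\ref{recip}), since $E_{\partial C} = E_{C} - E_{C^{\circ}}$.
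\end{proof}

Next we choose triangulations. Let $A \subseteq C$ be a finite set of non-zero lattice points on distinct rays, which contains the vertices of $P \times \{ 1 \}$ and at least one point of $C^{\circ}$. A \emph{triangulation with vertex set $A$} is a simplicial fan with support $C$ whose rays are those through the points of $A$. We identify each of its cones with the set of its vertices, and write $\Gamma$ for the set of maximal cones. A \emph{wall} is a cone with $d$ vertices. It either lies in $\partial C$, or is an \emph{interior wall} and lies in exactly two maximal cones. Following a generic line segment shows that any two maximal cones are joined by a chain in which consecutive cones share a wall.

The triangulation is \emph{regular} if there are real numbers $\psi(v)$, for $v \in A$, and linear forms $\psi_{\sigma}$, for $\sigma \in \Gamma$, such that $\psi_{\sigma}(v) \leq \psi(v)$, with equality exactly when $v \in \sigma$. We call it \emph{admissible} if it is regular and every cone that meets $C^{\circ}$ has a vertex in $C^{\circ}$.

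\begin{lemma}\label{pull}
There is an admissible triangulation with vertex set $A$.
\end{lemma}
\begin{proof}
To \emph{pull} a point $w$ in a fan is to replace each cone containing $w$ by the cones spanned by $w$ and those of its faces that do not contain $w$. It is standard that starting from the faces of $C$ and pulling all points of $A$, in any order, produces a regular triangulation with vertex set $A$ (see Section 11.1 of \cite{CLS} or Section 2.1 of \cite{HPPS}). Pull a point $w \in C^{\circ}$ first. Then every cone of the triangulation lies in $G + \R_{\geq 0}w$ for some facet $G$ of $C$. This set meets $\partial C$ only in $G$, so a cone with all its vertices in $\partial C$ is contained in $G$.
\end{proof}

Let $\R^{\Gamma}$ be the algebra of real functions on $\Gamma$. For linear subspaces $U$ and $V$, we write $UV$ for the span of all products of an element of $U$ with an element of $V$. Here is the version of Kneser's theorem that we need. It holds for any non-empty finite set $\Gamma$.

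\begin{lemma}\label{kneser}
Let $U, V \subseteq \R^{\Gamma}$ be subspaces containing $1$, and put $W = UV$. If every function $\epsilon$ with $\epsilon W \subseteq W$ is constant, then
\[
\dim W \geq \dim U + \dim V - 1.
\]
\end{lemma}
\begin{proof}
For each of the finitely many non-constant functions $\epsilon \colon \Gamma \to \{ 0, 1 \}$, the set $\{ y \in V \mid \epsilon y U \subseteq W \}$ is a proper subspace of $V$. Fix a nowhere zero $y \in V$ lying in none of these subspaces.

Call a pair of subspaces $(U', V')$ \emph{good} if both contain $1$, $U'V' \subseteq W$ and $\dim U' + \dim V' = \dim U + \dim V$. If $(U', V')$ is good and $e \in V'$ is nowhere zero, then
\[
(U' \cap e^{-1}V', \; V' + eU')
\]
is good as well. Indeed, its product lies in $U'V'$, and its dimensions are those of the intersection and the sum of $eU'$ and $V'$. Applying this to $(U, V)$ with $e = y$ gives a good pair with $yU \subseteq V'$. Among all such pairs, choose one with $\dim V'$ maximal. Then $eU' \subseteq V'$ for every nowhere zero $e \in V'$. These elements span $V'$, because $1 \in V'$, and so $U'V' \subseteq V'$.

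Suppose that $f \in U'$ is not constant. The indicator function $\epsilon$ of a non-empty level set of $f$ is a polynomial in $f$, so $\epsilon y U \subseteq \epsilon V' \subseteq V' \subseteq W$. This contradicts the choice of $y$. Hence $\dim U' = 1$ and $\dim W \geq \dim V' = \dim U + \dim V - 1$.
\end{proof}

Now fix an admissible triangulation, and a point $q \in C^{\circ}$ that lies in no hyperplane spanned by a wall. For $\sigma \in \Gamma$, write $q = \sum_{v \in \sigma} q_{v}(\sigma)v$. The coefficients are non-zero, so $\sigma$ is the disjoint union of
\[
\sigma^{-} = \{ v \in \sigma \mid q_{v}(\sigma) < 0 \} \quad \text{and} \quad \sigma^{+} = \{ v \in \sigma \mid q_{v}(\sigma) > 0 \}.
\]
The cone spanned by $\sigma^{+}$ contains the point $q - \sum_{v \in \sigma^{-}} q_{v}(\sigma)v$ of $C^{\circ}$. By admissibility, \emph{$\sigma^{+}$ has a vertex in $C^{\circ}$}. We define
\[
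h_{i} = |\{ \sigma \in \Gamma \mid |\sigma^{-}| = i \}|.
\]

A \emph{piecewise form} of degree $i$ is a function $f \colon C \to \R$ that agrees on each $\sigma \in \Gamma$ with a homogeneous polynomial $f_{\sigma}$ of degree $i$. It determines an element $\hat{f}$ of $\R^{\Gamma}$ by
\[
\hat{f}(\sigma) = f_{\sigma}(q),
\]
and the map $f \mapsto \hat{f}$ respects sums and products. The piecewise linear forms have a basis $\{ x_{v} \}_{v \in A}$, where $x_{v}$ is $1$ at $v$ and $0$ at the other points of $A$. On a maximal cone with vertex $v$, the form $x_{v}$ is the $v$-coordinate. If $v \in C^{\circ}$, then $x_{v}$ vanishes on $\partial C$. For a cone $F$, put $x_{F} = \prod_{v \in F} x_{v}$. This vanishes on every $\sigma \in \Gamma$ not containing $F$, while $\hat{x}_{F}(\sigma) = \prod_{v \in F} q_{v}(\sigma) \neq 0$ if $F \subseteq \sigma$.

\begin{lemma}\label{span}
Let $f$ be a piecewise form of degree $i$.
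\begin{enumerate}
\item[(a)] $\hat{f}$ is a linear combination of the $\hat{x}_{\sigma^{-}}$ with $|\sigma^{-}| \leq i$.
\item[(b)] If $f$ vanishes on $\partial C$, then $\hat{f}$ is a linear combination of the $\hat{x}_{\sigma^{+}}$ with $|\sigma^{+}| \leq i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Order $\Gamma$ so that $\psi_{\sigma}(q)$ weakly decreases. For distinct $\sigma, \tau \in \Gamma$,
\[
\psi_{\sigma}(q) - \psi_{\tau}(q) = \sum_{v \in \sigma \smallsetminus \tau} q_{v}(\sigma) \big( \psi(v) - \psi_{\tau}(v) \big),
\]
and each factor $\psi(v) - \psi_{\tau}(v)$ is positive. Hence $\tau$ comes after $\sigma$ if $\tau \supseteq \sigma^{-}$, and before $\sigma$ if $\tau \supseteq \sigma^{+}$.

(a) If $f \neq 0$, let $\sigma$ be the first cone with $f_{\sigma} \neq 0$. For $v \in \sigma^{-}$, the span of the wall $\sigma \smallsetminus v$ strictly separates $v$ from $q$, so this wall is interior. The cone on its other side contains $\sigma^{+}$ and therefore comes before $\sigma$. Thus $f_{\sigma}$ vanishes on the wall and is divisible by the $v$-coordinate. It follows that $|\sigma^{-}| \leq i$ and that $f = g\,x_{\sigma^{-}}$ on $\sigma$, for a homogeneous polynomial $g$ of degree $i - |\sigma^{-}|$. The piecewise form $f - g\,x_{\sigma^{-}}$ vanishes on $\sigma$ and on all earlier cones. Since $\hat{g}$ is constant, repeating this step proves (a).

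(b) Let $\sigma$ instead be the last cone with $f_{\sigma} \neq 0$. For $v \in \sigma^{+}$, the wall $\sigma \smallsetminus v$ lies either in $\partial C$ or in a second maximal cone, which contains $\sigma^{-}$ and so comes after $\sigma$. In both cases $f_{\sigma}$ vanishes on the wall. As before, $|\sigma^{+}| \leq i$ and $f = g\,x_{\sigma^{+}}$ on $\sigma$. The form $f - g\,x_{\sigma^{+}}$ vanishes on $\sigma$ and on all later cones. It also vanishes on $\partial C$, because $\sigma^{+}$ has a vertex in $C^{\circ}$, so we may repeat.
\end{proof}

The next lemma is the source of both lower bounds.

\begin{lemma}\label{key}
For an admissible triangulation with vertex set $A$,
\[
h_{i} \geq |A| - d - 1 \qquad (1 \leq i \leq d - 1).
\]
\end{lemma}
\begin{proof}
Let $L = \{ \hat{f} \mid f \text{ is a piecewise linear form} \}$. A linear form with value $1$ at $q$ shows that $1 \in L$, so the powers of $L$ form a chain $\R = L^{0} \subseteq L \subseteq L^{2} \subseteq \cdots$. If $f$ is piecewise linear with $\hat{f} = 0$, and $\sigma, \tau \in \Gamma$ share a wall, then $f_{\sigma} - f_{\tau}$ vanishes on that wall and at $q$, and hence is zero. The kernel of $f \mapsto \hat{f}$ therefore consists of the linear forms vanishing at $q$, and $\dim L = |A| - d$.

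Let $K$ be the space of all $\hat{f}$, where $f$ is a piecewise form of degree $d$ vanishing on $\partial C$. The cone containing $q$ has $|\sigma^{+}| = d + 1$, so $\dim K < |\Gamma|$ by Lemma \ref{span}(b). Consider an interior wall $F = \sigma \cap \tau$. It has a vertex $w \in C^{\circ}$, and
\[
\hat{x}_{F} \in \hat{x}_{w}L^{d - 1} \subseteq K.
\]
The support of $\hat{x}_{F}$ is $\{ \sigma, \tau \}$. So if $K$ contained the indicator function of one maximal cone, it would contain those of its neighbours, and then those of all maximal cones. This is impossible, and hence no element of $K$ has support of size one.

Now suppose that $\epsilon L^{i} \subseteq L^{i}$. Multiplying by $L^{d - 1 - i}$ gives $\epsilon L^{d - 1} \subseteq L^{d - 1}$. For a wall $F = \sigma \cap \tau$ as above, the function $(\epsilon - \epsilon(\tau))\hat{x}_{F}$ then lies in $\hat{x}_{w}L^{d - 1} \subseteq K$ and vanishes away from $\sigma$. It must be zero, so $\epsilon(\sigma) = \epsilon(\tau)$. Thus $\epsilon$ is constant, and Lemma \ref{kneser} applies to $U = L$ and $V = L^{i - 1}$.

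Finally, $\hat{x}_{\sigma^{-}} \in L^{i - 1}$ when $|\sigma^{-}| < i$. By Lemma \ref{span}(a), the quotient $L^{i}/L^{i - 1}$ is spanned by the $\hat{x}_{\sigma^{-}}$ with $|\sigma^{-}| = i$. We obtain
\[
h_{i} \geq \dim L^{i} - \dim L^{i - 1} \geq \dim L - 1 = |A| - d - 1. \qedhere
\]
\end{proof}

To pass from $h_{i}$ to lattice points, we use the usual half-open decomposition \cite{KV, BS}. For $\sigma \in \Gamma$, let $\Pi_{\sigma}$ be the set of lattice points $\sum_{v \in \sigma} c_{v}v$ with $0 < c_{v} \leq 1$ for $v \in \sigma^{-}$ and $0 \leq c_{v} < 1$ for $v \in \sigma^{+}$. Note that $\Pi_{\sigma}$ contains
\[
p_{\sigma} = \sum_{v \in \sigma^{-}} v.
\]

\begin{lemma}\label{halfopen}
For each lattice point $z \in C$, there is a unique choice of $\sigma \in \Gamma$, $p \in \Pi_{\sigma}$ and integers $n_{v} \geq 0$ such that $z = p + \sum_{v \in \sigma} n_{v}v$.
\end{lemma}
\begin{proof}
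Since $q$ lies in $C^{\circ}$ and in the span of no wall, exactly one $\sigma \in \Gamma$ contains $z + \eta q$ in its interior for all small $\eta > 0$. This condition on $\sigma$ says that the $v$-coordinate of $z$ is positive for $v \in \sigma^{-}$ and non-negative for $v \in \sigma^{+}$. Each coordinate can then be written uniquely as $c_{v} + n_{v}$, with $c_{v}$ in the required interval.
\end{proof}

We can now prove the two theorems of the introduction.

\begin{theorem}\label{decomposition}
There is a unique decomposition (\ref{dec}). It satisfies $b_{i} \geq 0$ for all $i$, and $1 = a_{0} \leq a_{1} \leq a_{i}$ for $2 \leq i \leq d - 1$.
\end{theorem}
\begin{proof}
Lemma \ref{formal} gives existence and uniqueness. Put $n = |\partial P \cap \Z^{d}|$. Since $a(t) = (1 - t)^{d}E_{\partial C}(t)$, we have $a_{0} = 1$ and $a_{1} = n - d \geq 1$.

Choose a lattice point $\bar{v} \in C^{\circ}$ with $u(\bar{v}) = l$. Take an admissible triangulation whose vertex set $A$ consists of $\bar{v}$ and the $n$ lattice points of $\partial P \times \{ 1 \}$. As $\bar{v}$ is the only vertex in $C^{\circ}$, every $\sigma \in \Gamma$ has $\bar{v} \in \sigma^{+}$, and its wall $\sigma \smallsetminus \bar{v}$ lies in $\partial C$. So a point of $\sigma$ lies in $\partial C$ exactly when its $\bar{v}$-coordinate is zero. In Lemma \ref{halfopen}, this means that $z \in \partial C$ if and only if $p \in \partial C$ and $n_{\bar{v}} = 0$. The vertices other than $\bar{v}$ have $u = 1$, and hence
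\begin{align*}
\bar{\delta}_{P}(t) = (1 - t)^{d}(1 - t^{l})E_{C}(t) &= \sum_{\sigma \in \Gamma} \, \sum_{p \in \Pi_{\sigma}} t^{u(p)}, \\
a(t) = (1 - t)^{d}E_{\partial C}(t) &= \sum_{\sigma \in \Gamma} \, \sum_{p \in \Pi_{\sigma} \cap \partial C} t^{u(p)}.
\end{align*}
The difference $t^{l}b(t)$ therefore has non-negative coefficients. Moreover, $p_{\sigma}$ lies in $\Pi_{\sigma} \cap \partial C$ and $u(p_{\sigma}) = |\sigma^{-}|$. By Lemma \ref{key}, for $2 \leq i \leq d - 1$,
\[
a_{i} \geq h_{i} \geq (n + 1) - d - 1 = a_{1}. \qedhere
\]
\end{proof}

\begin{theorem}\label{inequalities}
The $\delta$-vector of $P$ satisfies (\ref{I1}), (\ref{I2}), (\ref{I3}) and (\ref{I4}).
\end{theorem}
\begin{proof}
Expanding the formulas of Lemma \ref{formal}, we find for all $i \geq 0$ that
\[
a_{i} = \sum_{k = 0}^{i} (\delta_{k} - \delta_{d + 1 - k}), \qquad b_{i} = \sum_{k = 0}^{i} (\delta_{s - k} - \delta_{k}).
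\]
So (\ref{I1}), (\ref{I2}) and (\ref{I3}) read $a_{1} \geq a_{0}$, $a_{i + 1} \geq a_{1}$ and $b_{i} \geq 0$ respectively, and follow from Theorem \ref{decomposition}. The two sides of (\ref{I4}) are the coefficients of $t$ and $t^{i}$ in $\bar{\delta}_{P}(t)$. If $l \geq 2$, the first equals $a_{1}$ and the second is at least $a_{i}$, so Theorem \ref{decomposition} applies again.

If $l = 1$, then $P$ has an interior lattice point, and we may take an admissible triangulation with vertex set $A = (P \cap \Z^{d}) \times \{ 1 \}$. All its vertices have $u = 1$, so Lemma \ref{halfopen} gives $\delta_{P}(t) = \sum_{\sigma \in \Gamma} \sum_{p \in \Pi_{\sigma}} t^{u(p)}$. Counting only the points $p_{\sigma}$ and using Lemma \ref{key}, we get
\[
\delta_{i} \geq h_{i} \geq |P \cap \Z^{d}| - d - 1 = \delta_{1} \qquad (2 \leq i \leq d - 1). \qedhere
\]
\end{proof}

\begin{rem}
The numbers $h_{i}$ form the usual $h$-vector of the triangulation, and $h_{1} = |A| - d - 1$, although we did not need either fact. The proof of Lemma \ref{key} makes no use of the lattice. Applied to a simplicial $d$-polytope, triangulated by coning from an interior point, it shows that $h_{1} \leq h_{i}$ for $1 \leq i \leq d - 1$. For $i = 2$ and $d \geq 3$, this is Barnette's lower bound on the number of edges.
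\end{rem}

\begin{rem}
Regularity alone is not enough for Lemma \ref{key}. Subdivide a tetrahedron from an interior point, and attach a second tetrahedron along one facet so that the union is convex. The resulting triangulation is regular and has $h$-vector $(1, 2, 1, 1)$. The triangle along which we glued is an interior wall with no interior vertex.
\end{rem}

\end{document}
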